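\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand\Bk{\mathbf k}
\newcommand\BK{\mathbf K}
\newcommand\BF{\mathbf F}
\newcommand\BP{\mathbf P}
\newcommand\Bq{\mathbf q}
\newcommand\Bw{\mathbf w}
\newcommand\Gm{\mathbf G_m}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\Fo{\mathfrak o}
\newcommand\Fs{\mathfrak s}
\newcommand\SB{\mathscr B}
\newcommand\SG{\mathscr G}
\newcommand\SL{\mathscr L}
\newcommand\SN{\mathscr S}
\newcommand\ST{\mathscr T}
\newcommand\SX{\mathscr X}
\newcommand\gnil{\mathfrak g^{\theta}_{\operatorname{nil}}}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\g{\gamma}
\newcommand\ve{\varepsilon}
\newcommand\iv{^{-1}}
\newcommand\nat{^{\natural}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\IC{\operatorname{IC}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
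\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title[Springer fibres of level 3]{Springer fibres for symmetric spaces with even characteristic and walks in a product of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a symplectic space of dimension $2n$ over an algebraic closure of a finite field. In characteristic 2, Dong, Shoji and Yang obtained a Springer correspondence for the nilpotent variety $\gnil$ of a symmetric space of $GL_{2n+1}$, and described the top cohomology of the Springer fibres at generic points of certain subvarieties. We treat all points and all degrees, both for $\gnil$ and for the exotic nilcone of level 3 in any positive characteristic. The infinitely many $Sp(V)$-orbits are classified by walks in a product of two trees, and fall into finitely many types. The Springer representation in each degree depends only on the type, the Frobenius eigenvalues are powers of $q$, and the Green functions are polynomials given by an explicit recursion. In particular, the dimension and the top cohomology of every Springer fibre are determined. Level 3 is the exact limit: at each higher level some Springer fibre has odd cohomology of odd weight.
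\end{abstract}

\maketitle

\begin{center}{\sc 0. Introduction}\end{center}

\para{0.1.}
Let $\Bk$ be an algebraic closure of $\BF_p$, let $V$ be a $2n$-dimensional space over $\Bk$ with a symplectic form $\langle\ ,\ \rangle$, and put $H=Sp(V)$. Let $\Fs$ be the space of $x\in\End V$ such that $\langle xu,u\rangle=0$ for all $u$. The exotic nilcone of level $r$ is
\[
\SX_{n,r}=\{(x,v_1,\dots,v_{r-1})\in\Fs\times V^{r-1}\mid
x\text{ nilpotent, }\textstyle\sum_j\Bk[x]v_j\text{ isotropic}\}.
\]
For $r=2$ this is Kato's exotic nilcone [K1]. Its $H$-orbits correspond to the irreducible representations of the Weyl group $W_n$ of type $C_n$. At this level much more than the Springer correspondence is known. Kato [K3] and Shoji--Sorlin [SS2] expressed the whole cohomology of the Springer fibres by Kostka polynomials (for odd $p$), and Kim [Ki] gave restriction formulas for it, including the case of $\mathfrak{sp}(V)$ with $p=2$.

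\para{0.2.}
For $r\ge3$ there are infinitely many orbits. A Springer correspondence was nevertheless constructed by Shoji [Sh1] for odd $p$. For $p=2$, Dong, Shoji and Yang [DSY] studied the variety $\gnil$ of nilpotent self-adjoint operators on a space of dimension $2n+1$, and found that it behaves like the case $r=3$. A point $z$ has Springer fibres $\SB_z^{(m)}$ for $0\le m\le n$, the largest being $\SB_z=\SB_z^{(n)}$, and $W\nat_m=S_m\times W_{n-m}$ acts on the cohomology of $\SB^{(m)}_z$. Their main results [DSY, Theorem 9.7, Proposition 9.10] attach a subvariety to each $\rho\in(W\nat_m)^{\wedge}$, and realize $\rho$ on the top cohomology of $\SB_z^{(m)}$ for $z$ generic in that subvariety.

The other points, the lower degrees and the classification of orbits are not covered there. The closest result known to us is [Sh2], which concerns the analogous varieties for $GL_n$. It proves orthogonality relations and partial results on the stalks, and notes that for $r\ge3$ these relations do not suffice to determine them.

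\para{0.3.}
We first show that $\gnil$ is homeomorphic to $\SX_{n,3}$, compatibly with the Springer fibres (Proposition 1.3). This includes the equality $\gnil=\SX_{\operatorname{nil}}$ expected in [DSY, 7.1]. We then work with $\SX_{n,3}$ for any $p$.

Theorem 2.7 classifies the $H$-orbits by pairs $(\la,\g)$, where $\la$ is a partition of $n$ and $\g$ is a walk in the product of two copies of the tree of $PGL_2(\Bk((t)))$. The continuous parameters are the directions in which the walk enters new edges. Forgetting them, we obtain a finite set of \emph{types} $\tau$, independent of $p$, and a partition of $\SX_{n,3}$ into irreducible locally closed subvarieties $X_\tau$.

\para{0.4.}
The main result is Theorem 4.6. For every $m$ and every point $z\in X_\tau$, rational over $\BF_q$, it gives the following.
\par\medskip\noindent
(0.4.1) \ The Frobenius eigenvalues on $H^i(\SB^{(m)}_z)$ are powers of $q$. The generalized eigenspace for $q^j$ is a $W\nat_m$-module $H^{i,j}_\tau$ which does not depend on $z\in X_\tau$ or on $q$.
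\par\medskip\noindent
(0.4.2) \ The character of $\sum_{i,j}(-1)^iH_\tau^{i,j}\,\Bq^j$ is a combination of products of Green polynomials of $GL_m$ and of level 2. The coefficients are polynomials, independent of $p$, computed by sliding walks in the trees.
\par\medskip\noindent
(0.4.3) \ The degree of this polynomial is $\dim\SB_z^{(m)}$, and its leading coefficient is the character of the top cohomology.
\par\medskip\noindent
Thus the genericity assumption of [DSY] is removed, and all degrees are taken into account.

\para{0.5.}
The restriction to level 3 is necessary. Theorem 5.1 gives, for every $p$ and every $r\ge4$, a Springer fibre of level $r$ with a Frobenius eigenvalue of odd weight in odd degree. It comes from an elliptic curve. Hence the eigenvalues on all Springer fibres of level $r$ are powers of $q$ if and only if $r\le3$.

\para{0.6.}
Two points should be stated plainly. First, we do not prove purity at level 3, that is, $H_\tau^{i,j}=0$ for $i\ne2j$. Below the top degree we show that each $H^{i,j}_\tau$ depends only on $\tau$, but we compute only the alternating sums over $i$. Second, [DSY] also asserts that $H^*(\SB_z)$ realizes the irreducible representations of $S_n\ltimes(\mathbf Z/3\mathbf Z)^n$. This cannot hold as stated (Remark 1.6). We therefore use the groups $W\nat_m$, and reprove the little that we need from [DSY].

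\para{0.7.}
Several ingredients come from earlier work. The map in Proposition 1.3 is Kato's [K2]; see also [AHS]. The factorization in 1.4 is that of [Sh1] and [DSY, 9.1]. Filtering a submodule by heights is classical for abelian $p$-groups [RW]. Orbits of pairs in a module without a form were counted in [AP], and pairs of symmetric forms in characteristic 2 were studied in [W]. Projecting a Springer fibre to the first line of the flag goes back to Spaltenstein [Spa], and was used at level 2 in [NRS] and [Ki]. The elliptic curve in Section 5 is produced by a variant of Grassmann's generation of plane cubics. The new step is to combine the heights and the symplectic form into one chain of self-dual lattices in a 4-dimensional quadratic space. Reduction by a line then becomes a rule involving only distances in trees.

\par\bigskip\noindent
{\bf Some notations:}
\par\medskip
All varieties are reduced, and $H^i(X)=H^i(X,\Ql)$ with $l\ne p$. We fix an $\BF_p$-structure on $V$, and $F$ is the Frobenius map for a power $q$ of $p$. The irreducible representations of a finite group $\Gamma$ form the set $\Gamma^\wedge$. For a partition $\la$, we write $\la^*$ for its dual and $m_i(\la)$ for the number of its parts equal to $i$.

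\par\bigskip\noindent
{\bf Contents}
\par\medskip\noindent
0. \ Introduction\\
1. \ Springer representations of level 3\\
2. \ Nilpotent orbits and walks\\
3. \ Reduction by a line\\
4. \ Cohomology of the Springer fibres\\
5. \ Springer fibres of level $r\ge4$

\section{Springer representations of level 3}

\para{1.1.}
Any $x\in\Fs$ is self-adjoint, and $\langle x^ju,u\rangle=0$ for all $j\ge0$. Let $\SB$ be the variety of isotropic flags $0=U_0\subset\dots\subset U_n$ with $\dim U_i=i$. For $z=(x,v_1,\dots,v_{r-1})\in\SX_{n,r}$ put
\[
\SB_z=\{U_\bullet\in\SB\mid xU_i\subset U_{i-1}\text{ for all }i,\ v_j\in U_n\text{ for all }j\}.
\]
Let $I=\sum_j\Bk[x]v_j$ and $A=\ker x\cap I^\perp$. If $n>0$ then $A\neq0$. For $0\ne y\in A$, the point $z$ induces a point on $y^\perp/\Bk y$, which we call $z/y$. The map $U_\bullet\mapsto U_1$ sends $\SB_z$ to $\BP(A)$, and its fibre over $\Bk y$ is $\SB_{z/y}$. By induction $\SB_z\neq\emptyset$. Conversely, the existence of such a flag forces $z\in\SX_{n,r}$.

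Until the end of Section 4 we take $r=3$ and write $\SX=\SX_{n,3}$. Put
\[
\SB_z^{(m)}=\{U_\bullet\in\SB_z\mid v_1\in U_m\},\qquad(0\le m\le n).
\]
\noindent
(1.1.1) \ For $m\ge1$, the fibre of $\SB_z^{(m)}\to\BP(A)$ over $\Bk y$ is $\SB^{(m-1)}_{z/y}$. The variety $\SB_z^{(0)}$ equals $\SB_z^{(n)}$ if $v_1=0$, and is empty otherwise.

\para{1.2.}
Suppose that $p=2$. Let $V'=\Bk e_0\perp V$ with $\langle e_0,e_0\rangle=1$. The space $\mathfrak g^\theta$ of [DSY] consists of the self-adjoint operators on $V'$. They are the maps
\[
X(y,v,a):\ e_0\mapsto ae_0+v,\qquad u\mapsto yu+\langle v,u\rangle e_0\quad(u\in V),
\]
where $a\in\Bk$, $v\in V$, and $y$ lies in the space $\mathfrak{sp}(V)$ of self-adjoint operators on $V$. The Springer fibre of $X(y,v,0)$ attached to $\mathbf m=(m,n-m,0)$ in [DSY, 7.13] consists of the flags with $yU_i\subset U_{i-1}$ for all $i$ and $v\in U_m$. Define
\[
\Psi(x,v_1,v_2)=X(x+\langle v_2,\cdot\,\rangle v_2,\ v_1,\ 0).
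\]

\begin{stmt}{Proposition 1.3}
Let $p=2$. Then $\Psi:\SX\to\gnil$ is an $H$-equivariant universal homeomorphism defined over $\BF_2$. The Springer fibre of $\Psi(z)$ attached to $(m,n-m,0)$ is $\SB_z^{(m)}$.
\end{stmt}

\begin{proof}
For $y\in\mathfrak{sp}(V)$ the quadratic form $\langle yu,u\rangle$ is additive, so it equals $\langle v_2,u\rangle^2$ for a unique $v_2$. Thus $\Psi$ is a finite, purely inseparable bijection from $\Fs\times V^2$ onto the hyperplane $a=0$.

If $yU_i\subset U_{i-1}$ for all $i$, then $\langle yu,u\rangle=0$ on $U_n$, so $v_2\in U_n$. Whenever $v_2\in U_n$, the operators $x$ and $y$ agree on $U_n$. Hence the Springer fibres agree. A flag in $\SB_z$ extends to a self-dual complete flag of $V'$ which is lowered by $\Psi(z)$. So $\Psi(\SX)\subset\gnil$.

Now let $X=X(y,v,a)$ be nilpotent and $n>0$. The isotropic vectors of $V'$ are exactly those of $V$. There is a non-zero isotropic $u\in\ker X$: take it in $\ker X\cap\operatorname{Im}X$ if $X\ne0$, and anywhere in $V$ if $X=0$. By induction applied to $u^\perp/\Bk u$, there is $U_\bullet\in\SB$ with $XU_i\subset U_{i-1}$. The orthogonal $U_n+\Bk e_0$ of $U_n$ is $X$-stable, and nilpotency gives $Xe_0\in U_n$. Thus $a=0$, $v\in U_n$ and $yU_i\subset U_{i-1}$. Hence $X\in\Psi(\SX)$.
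\end{proof}

So all the results below on orbits, sheaves and $\BF_q$-points of $\SX$ apply to $\gnil$. From now on $p$ is arbitrary.

\para{1.4.}
Let $\pi_m:\widetilde\SX_m=\{(z,U_\bullet)\mid U_\bullet\in\SB_z^{(m)}\}\to\SX$ be the projection, and put $K_m=(\pi_m)_!\Ql$. The complex $K_0$ is the Springer sheaf of $\SX_{n,2}=\{v_1=0\}$. We use the known fact that $W_n$ acts on it, compatibly with $H$ and with Frobenius, and that its stalk $H^*(\SB)$ at $0$ affords the regular representation. See [K1], [SS1] for odd $p$, and [X], [K2] together with Proposition 1.3 for $p=2$.

The map $\pi_m$ factors through the variety $\SG_m$ of pairs $(z,U)$ such that
\begin{equation*}\tag{1.4.1}
U\text{ is isotropic and $x$-stable},\quad\dim U=m,\quad v_1\in U,\quad v_2\in U^\perp.
\end{equation*}
The map $\widetilde\SX_m\to\SG_m$ is a base change of the product of two Springer maps, one for $x|_U$ and one for $(x,v_2)$ on $U^\perp/U$, taken modulo $GL_m\times Sp_{2n-2m}$. Hence $W\nat_m=S_m\times W_{n-m}$ acts on the direct image of $\Ql$ on $\SG_m$, and so on $K_m$. This action commutes with Frobenius. It is the action described in [DSY, Proposition 9.3].

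\begin{stmt}{Proposition 1.5 \textup{([Sh1], [DSY])}}
We have
\[
K_m[2n^2+m]\simeq\bigoplus_{\rho\in(W\nat_m)^\wedge}\rho\otimes\SL_\rho,
\]
where the $\SL_\rho$ are pairwise non-isomorphic simple perverse sheaves.
\end{stmt}

\begin{proof}
$\widetilde\SX_m$ is a vector bundle over $\SB$. The weights on the $(x,v_2)$-part of a fibre are the positive roots of type $B_n$. So $\dim\widetilde\SX_m=2n^2+m$, and the part of $\widetilde\SX_m\times_\SX\widetilde\SX_m$ over the $H$-orbit of $(U_\bullet,U'_\bullet)$ is irreducible of dimension $2n^2+\dim(U_m\cap U'_m)$. Thus $\pi_m$ is semismall, and the fibre product has $|W\nat_m|$ components of top dimension. Hence $K_m[2n^2+m]$ is semisimple perverse and $\dim\End K_m=|W\nat_m|$ (see [CG, 8.9]).

The stalk of $K_m$ at $0$ is a multiple of the regular representation, by the Leray spectral sequence for $U_\bullet\mapsto U_m$. So $\Ql[W\nat_m]\to\End K_m$ is injective, and therefore bijective.
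\end{proof}

\par\noindent\textbf{Remark 1.6.}
For $\mathbf m=(m,n-m,0)$, Theorem 9.7 (iii) of [DSY] would make $H^0(\SB_0)=\Ql$ a sum of representations whose dimensions are divisible by $\binom nm$. This is impossible for $0<m<n$. Proposition 9.10 (ii) there fails for $n=2$ and $\boldsymbol\la=((1),(1),\emptyset)$. Indeed, a generic point is $X(y,v,0)$ with $y$ a single Jordan block and $v\in\ker y$. Its Springer fibre is one point, whereas the predicted representation has dimension 2. These examples do not affect the assertions about $W\nat_m$.

\section{Nilpotent orbits and walks}

\para{2.1.}
Put $\Fo=\Bk[[t]]$ and $\BK=\Bk((t))$. A nilpotent $x\in\Fs$ makes $V$ an $\Fo$-module, with $t$ acting as $x$. It carries the perfect alternating $\Fo$-bilinear form
\[
\beta(u,u')=\sum_{j\ge0}\langle x^ju,u'\rangle t^{-j-1}\in\BK/\Fo.
\]
A submodule has the same orthogonal for $\beta$ and for $\langle\ ,\ \rangle$.

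Let $0\ne y\in\ker t$, and let $j$ be the least integer with $y\notin t^jV$. Write $y=t^{j-1}e$. Since $t^jV=(\ker t^j)^\perp$, there is $f\in\ker t^j$ with $\langle y,f\rangle\ne0$. Then $\Fo e+\Fo f\simeq(\Fo/t^j)^2$ is a hyperbolic orthogonal summand. Consequently $V$ is an orthogonal sum of such planes. Their exponents form a partition $\la$ of $n$, which determines the $H$-orbit of $x$. Since $y^\perp$ meets the above plane in $\Fo e+t\Fo f$, we also obtain the following.
\par\medskip\noindent
(2.1.1) \ The partition of $y^\perp/\Bk y$ arises from $\la$ by replacing one part $j$ by $j-1$.
\par\medskip
The module $V_i=t^iV$ has the perfect alternating form $\beta_i(t^iu,t^iu')=\beta(u,t^iu')$. Let $\langle\ ,\ \rangle_i$ be the coefficient of $t\iv$ in $\beta_i$. We have
\begin{equation*}\tag{2.1.2}
\beta_{i-1}(u,u')=\beta_i(tu,u'),\qquad(u\in V_{i-1},\ u'\in V_i).
\end{equation*}

\para{2.2.}
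Let $E=\BK^2$, with basis $\ve_1,\ve_2$, and $E_0=\Fo^2$. The dual of a lattice $\La\subset E$ is written $\La^*\subset E^*$. On $E\oplus E^*$ consider the quadratic form $\Delta(a+\xi)=\xi(a)$, with polar form $\Delta(\ ,\ )$. A lattice is \emph{$i$-modular} if $t^{-i}\Delta$ is $\Fo$-valued on it, with perfect polar form. A \emph{chain} is a sequence of $i$-modular lattices $M_i$ $(i\ge0)$ such that
\[
M_0=E_0\oplus E_0^*,\qquad tM_i\subset M_{i+1}\subset M_i.
\]

Let $\La_i$ be the projection of $M_i$ to $E$, and put $\delta_i=\dim\La_i/\La_{i+1}$. By self-duality $M_i\cap E^*=t^i\La_i^*$. So there is an alternating form $\omega_i:\La_i\times\La_i\to\BK/\Fo$, given by $\omega_i(a,b)=t^{-i}\xi(b)$ for $a+\xi\in M_i$. The pair $(\La_i,\omega_i)$ determines $M_i$. The inclusion $tM_{i-1}\subset M_i$ gives
\begin{equation*}\tag{2.2.1}
\omega_{i-1}(a,b)=\omega_i(ta,b),\qquad(a\in\La_{i-1},\ b\in\La_i).
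\end{equation*}

\para{2.3.}
Let $z=(x,v_1,v_2)\in\SX$. Define an $\Fo$-linear map $\phi:E_0\to V$ by $\ve_j\mapsto v_j$; its image is $I$. Let $M_i(z)$ be the set of $a+\xi\in E_0\oplus E^*$ for which some $u\in V$ satisfies
\begin{align*}
\tag{2.3.1} t^iu&=\phi(a),\\
\tag{2.3.2} t^{-i}\xi(b)&\equiv\beta(u,\phi(b))\pmod\Fo\quad\text{for all }b\in E_0.
\end{align*}
We call $u$ a \emph{witness} for $a+\xi$.

\begin{stmt}{Lemma 2.4}
The $M_i(z)$ form a chain, with $\La_i=\phi\iv(V_i)$ and $\omega_i=\phi^*\beta_i$. The space $R_i=\ker t\cap t^iI^\perp$ has dimension
\begin{equation*}\tag{2.4.1}
d_i=2\la^*_{i+1}-\delta_i.
\end{equation*}
\end{stmt}

\begin{proof}
The projection of $M_i(z)$ to $E$ is clearly $\La_i=\phi\iv(V_i)$. As $u$ runs over $\ker t^i$, the map $\beta(u,\cdot)$ runs over $\Hom(V/V_i,\BK/\Fo)$. This group maps onto $\Hom(E_0/\La_i,\BK/\Fo)$, so $M_i(z)\cap E^*=t^i\La_i^*$. Thus $M_i(z)$ has the same volume as $\La_i\oplus t^i\La_i^*$. Also $t^{-i}\xi(a)\equiv\beta(u,t^iu)=0$. Hence $M_i(z)$ is $i$-modular.

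If $u$ is a witness for $\Bw\in M_i(z)$, then it is a witness for $t\Bw\in M_{i+1}(z)$, and $tu$ is a witness for $\Bw\in M_{i-1}(z)$ when $i\ge1$. The isotropy of $I$ gives $M_0(z)=E_0\oplus E_0^*$. The formula for $\omega_i$ is (2.3.2).

Finally $I^\perp$ is dual, hence isomorphic, to $V/I$. So
\[
\dim R_i=\dim(V_i+I)/(V_{i+1}+I)=2\la^*_{i+1}-\dim(I\cap V_i)/(I\cap V_{i+1}),
\]
which is (2.4.1).
\end{proof}

\para{2.5.}
Let $E'=\BK^2$, with basis $\ve'_1,\ve'_2$. Identify $E\otimes E'$ with $E\oplus E^*$ by
\[
a\otimes\ve_1'+b\otimes\ve'_2\mapsto a+\det(\,\cdot\,,b).
\]
Then $\Delta$ is the determinant on $2\times2$ matrices, and $M_0=\Fo^2\otimes\Fo^2$.

Suppose that $M_i=P_i\otimes P'_i$ for lattices $P_i\subset E$ and $P_i'\subset E'$. The choices of $M_{i+1}$ correspond to the totally singular planes in $M_i/tM_i$. Such a plane is the tensor product of a line in one factor with the whole of the other. So $M_{i+1}=P_{i+1}\otimes P'_{i+1}$, where exactly one of $P_i,P'_i$ has been replaced by a sublattice of colength one.

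Let $\ST,\ST'$ be the trees of homothety classes of lattices in $E,E'$ (see [Se, II.1]). Two vertices of $\ST\times\ST'$ are adjacent if they agree in one coordinate and are adjacent in the other. We have shown that chains correspond bijectively to walks $\g=(\g_0,\g_1,\dots)$ in $\ST\times\ST'$ starting at $([\Fo^2],[\Fo^2])$, by $\g_i=([P_i],[P'_i])$. The same discussion gives the following, since $tM\subset M'$ implies $M'\subset M$ by duality.
\par\medskip\noindent
(2.5.1) \ Let $M$ be $i$-modular and $M'$ be $(i+1)$-modular, both of the form $P\otimes P'$. Their vertices are adjacent if and only if $tM\subset M'$.
\par\medskip
We mark the ray in $\ST$ from $[\Fo^2]$ to the end $\BK\ve_1$, and the line in $\ST'$ joining the ends $\BK\ve_1'$ and $\infty=\BK\ve'_2$. The lattice $\La_i$ is the product of $P_i$ with the ideal of first coordinates of $P_i'$. Hence
\[
\delta_i=\begin{cases}
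1&\text{if the step $\g_i\to\g_{i+1}$ is in $\ST$,}\\
2&\text{if it is in $\ST'$, towards $\infty$,}\\
0&\text{if it is in $\ST'$, away from $\infty$.}
\end{cases}
\]

\para{2.6.}
For a walk $\g$ and $i\ge1$ put
\[
s_i(\g)=\begin{cases}
2&\text{if }(\delta_{i-1},\delta_i)=(2,0)\text{ and }\g_{i+1}=\g_{i-1},\\
1&\text{if }(\delta_{i-1},\delta_i)=(1,1)\text{ and }\g_{i+1}=\g_{i-1},\\
1&\text{in all other cases with }\delta_{i-1}>\delta_i,\\
0&\text{otherwise.}
\end{cases}
\]
Let $\la$ be a partition of $n$, and put $N=\la_1$. The pair $(\la,\g)$ is \emph{admissible} if the following two conditions hold.
\par\medskip\noindent
(2.6.1) \ Every step $\g_i\to\g_{i+1}$ with $i\ge N$ runs along the marked line of $\ST'$, away from $\infty$.
\par\smallskip\noindent
(2.6.2) \ $s_i(\g)\le m_i(\la)$ for $1\le i\le N$.

\begin{stmt}{Theorem 2.7}
The map $z\mapsto(\la,\g)$ is a bijection from the set of $H$-orbits in $\SX$ to the set of admissible pairs.
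\end{stmt}

\begin{proof}
Fix $x$ with partition $\la$, and fix a chain. Let $\Phi_i$ be the set of $\Fo$-linear maps $\phi:\La_i\to V_i$ such that $\phi\iv(V_h)=\La_h$ and $\phi^*\beta_h=\omega_h$ for all $h\ge i$. By Lemma 2.4, $\Phi_0$ is the set of points $(x,v_1,v_2)$ with the given chain. Since $V_N=0$, the set $\Phi_N$ has at most one element. It is non-empty exactly when $M_h=\La_N\oplus t^h\La_N^*$ for all $h\ge N$, which is (2.6.1).

\emph{Uniqueness.} We show by descending induction that any two elements of $\Phi_i$ are conjugate under the automorphism group of $(V_i,\beta_i)$. Let $\phi,\phi'\in\Phi_{i-1}$, and let $g_0$ be an automorphism of $(V_i,\beta_i)$ with $g_0\phi=\phi'$ on $\La_i$. Then
\[
u+\phi(a)\mapsto g_0u+\phi'(a)
\]
is a well-defined bijection $V_i+\phi(\La_{i-1})\to V_i+\phi'(\La_{i-1})$. It preserves $\beta_{i-1}$, by (2.1.2) and the equality $\phi^*\beta_{i-1}=\phi'^*\beta_{i-1}$. By Witt's theorem it extends to a $\Bk$-linear isometry $g$ of $(V_{i-1},\langle\ ,\ \rangle_{i-1})$. For $u\in V_{i-1}$ and $u'\in V_i$ we have
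\[
\langle tgu,g_0u'\rangle_i=\langle gu,gu'\rangle_{i-1}=\langle tu,u'\rangle_i=\langle gtu,g_0u'\rangle_i.
\]
So $g$ commutes with $t$, and it is the required automorphism.

\emph{Existence.} It suffices to prove the following for $1\le i\le N$.
\par\medskip\noindent
(2.7.1) \ An element of $\Phi_i$ extends to an element of $\Phi_{i-1}$ if and only if $s_i(\g)\le m_i(\la)$.
\par\medskip
Since $t\La_{i-1}\subset\La_i$ and $tV_{i-1}=V_i$, there are $\Fo$-linear extensions $\phi:\La_{i-1}\to V_{i-1}$. They form an affine space under $\Hom(\La_{i-1}/\La_i,\ker t\cap V_{i-1})$. Such an extension lies in $\Phi_{i-1}$ exactly when
\[
\text{(a)}\ \ \phi\iv(V_i)=\La_i,\qquad\qquad\text{(b)}\ \ \phi^*\beta_{i-1}=\omega_{i-1}.
\]

Write $V_{i-1}=V^+\perp V^1$, where $tV^1=0$ and $\dim V^1=2m_i(\la)$. Then $V_i=tV^+$, and $tu\in V_{i+1}$ if and only if $u\in V_i\oplus V^1$. The $V^1$-component $\phi^1:\La_{i-1}/\La_i\to V^1$ of $\phi$ can be prescribed freely. Put
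\[
\Sigma=(\La_{i-1}\cap t\iv\La_{i+1})/\La_i.
\]
This is the preimage of $V_i\oplus V^1$ under $\phi$, taken modulo $\La_i$. So (a) says that $\phi^1$ is injective on $\Sigma$. Inspection of the cases gives $\dim\Sigma=\max(\delta_{i-1}-\delta_i,0)$, except that $\dim\Sigma=1$ when $\delta_{i-1}=\delta_i=1$ and $\g_{i+1}=\g_{i-1}$.

By (2.1.2) and (2.2.1), the difference of the two sides of (b) is an alternating form on $\La_{i-1}/\La_i$. So (b) is automatic unless $\delta_{i-1}=2$. In that case let $a_1,a_2$ be a basis of $\La_{i-1}$ and $u_j=\phi(a_j)$. Then (b) prescribes the single number $\langle u_1,u_2\rangle_{i-1}$.

Suppose that $\dim\Sigma\le1$, so that $s_i(\g)=\dim\Sigma$. Then (a) can be achieved exactly when $s_i(\g)\le m_i(\la)$. If $\delta_{i-1}=2$, choose the basis so that the class of $a_2$ is not in $\Sigma$. Then $u_2$ lies outside $V_i\oplus V^1=(\ker t\cap V^+)^\perp$. Adding a suitable element of $\ker t\cap V^+$ to $u_1$ achieves (b) without changing $\phi^1$.

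Suppose that $\dim\Sigma=2$, that is, $(\delta_{i-1},\delta_i)=(2,0)$. Write $u_j=u_j^++u_j^1$ with $u_j^+\in V_i$ and $u^1_j\in V^1$. Applying (2.1.2) twice gives $\beta_{i-1}(u_1^+,u_2^+)=\omega_{i+1}(ta_1,ta_2)$. So (a) and (b) require linearly independent $u_1^1,u_2^1\in V^1$ with
\[
\beta_{i-1}(u^1_1,u^1_2)=\omega_{i-1}(a_1,a_2)-\omega_{i+1}(ta_1,ta_2).
\]
The right side lies in $t\iv\Fo/\Fo$. It vanishes if and only if $M_{i+1}=tM_{i-1}$, that is, $\g_{i+1}=\g_{i-1}$. If it vanishes, such vectors exist exactly when $m_i(\la)\ge2$. Otherwise they exist exactly when $m_i(\la)\ge1$. This establishes (2.7.1).
\end{proof}

\para{2.8.}
For a walk $\g$, let $T\subset\ST$ be the union of the marked ray and the first projection of $\g$. Let $T'\subset\ST'$ be the union of the marked line and the second projection. Two walks have the same \emph{shape} if there are isomorphisms between their trees $T$ and between their trees $T'$ which fix the marked parts pointwise and carry one walk to the other. Thus the shape records, for each step, the tree in which it is made, and either the edge used, if this is marked or was traversed before, or the fact that the edge is new.

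Admissibility depends only on $\la$ and the shape. A \emph{type} is an admissible pair $\tau=(\la,\text{shape})$. The types form a finite set $\SN_n$, independent of $p$. Let $X_\tau$ be the set of points of type $\tau$, so that $\SX=\coprod_{\tau\in\SN_n}X_\tau$.

We have $v_1=0$ if and only if $\ve_1\in\La_N$. This means that no $\delta_i$ equals 2 and that all steps in $\ST$ go outwards along the marked ray. Such a walk uses marked edges only. Hence the corresponding types form a subset $\SN^0_n\subset\SN_n$ which parametrizes the orbits in $\SX_{n,2}$.

\begin{stmt}{Proposition 2.9}
Each $X_\tau$ is an irreducible, locally closed, $H$-stable subvariety of $\SX$, defined over $\BF_p$. The lattices $M_i(z)$ depend algebraically on $z\in X_\tau$.
\end{stmt}

\begin{proof}
By 2.5 the sequences $(M_0,\dots,M_N)$ form an iterated bundle with fibre $\BP^1\sqcup\BP^1$. At each stage the shape selects one of the two lines, and in it either a section or the complement of finitely many sections. So the admissible walks of type $\tau$ form a smooth, irreducible, locally closed subvariety $C_\tau$.

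By (2.4.1), fixing $\la$ and all $\delta_i$ amounts to fixing the Jordan types of $V$ and $V/I$. This defines a locally closed subset of $\SX$. Over it, consider (2.3.1) and (2.3.2) as linear equations for $(a+\xi,u)\in M_0/t^kM_0\times V$, with $k$ large. The solution space has the constant dimension $\dim M_i/t^kM_0+\dim(\ker t^i\cap I^\perp)$. So it is a vector bundle, and its image $M_i/t^kM_0$ is a subbundle. Thus $z\mapsto(M_i(z))$ is a morphism, and $X_\tau$ is the preimage of $C_\tau$. It is visibly stable under $H$ and Frobenius.

Now fix $x$ and let the walk vary in $C_\tau$. The sets $\Phi_i$ form varieties $\boldsymbol\Phi_i$, with $\boldsymbol\Phi_N=C_\tau$. By the proof of (2.7.1), the map $\boldsymbol\Phi_{i-1}\to\boldsymbol\Phi_i$ is surjective. If $\delta_{i-1}<2$, its source is open in an affine bundle over $\boldsymbol\Phi_i$. If $\delta_{i-1}=2$, choose first $u_2\notin V_i$. Condition (b) is then a non-trivial affine linear equation for $u_1$. So in this case we pass twice to an open subset of an affine bundle. Hence every $\boldsymbol\Phi_i$ is irreducible, and so is the image $X_\tau$ of $H\times\boldsymbol\Phi_0$.
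\end{proof}

\section{Reduction by a line}

\para{3.1.}
Fix a chain, with walk $\g$. Put
\[
D_i=t\iv M_{i+1}/M_i,\qquad\Theta_i=(t\iv M_{i+1}\cap M_0)/M_i.
\]
Then $D_i$ is a plane. Let $\sigma_i:D_{i+1}\to D_i$ be the natural map. We have $\Theta_{i+1}=\sigma_i\iv(\Theta_i)$.

An \emph{$i$-corner} is a vertex $c$ adjacent to $\g_{i+1}$ which differs from $\g_i$ in both coordinates. Let $M(c)$ be the $i$-modular lattice representing $c$, and put $L_c=(M(c)+M_i)/M_i$. If the step $\g_i\to\g_{i+1}$ is in $\ST$, then
\[
D_i=(t\iv P_{i+1}/P_i)\otimes(P'_i/tP_i'),
\]
and similarly for $\ST'$. Hence $c\mapsto L_c$ is a bijection from the $i$-corners to the lines in $D_i$, and each element of $D_i$ is represented by a pure tensor.

Let $h(c)$ be the largest $h<i$ such that the step $\g_h\to\g_{h+1}$ increases the distance to $c$. If there is no such step, put $h(c)=-1$. For $h(c)<h\le i$, let $\g_h^c$ be obtained from $\g_h$ by moving each coordinate one edge towards the corresponding coordinate of $c$.

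\begin{stmt}{Lemma 3.2}
Let $c$ be an $i$-corner, and let $\Bw$ be a pure tensor whose class spans $L_c$.
\begin{enumerate}
\item For $0\le h\le i$, we have $\Bw\in M_h$ if and only if $h\le h(c)$.
\item For $h(c)<h\le i$, the lattice $\Fo\Bw+\{\Bw'\in M_h\mid\Delta(\Bw',\Bw)\in t^h\Fo\}$ represents $\g_h^c$.
\item For $h(c)<h\le i$, the projection of $\Bw$ to $E$ lies in $\La_h$ if and only if the second coordinate moves towards $\infty$ in passing from $\g_h$ to $\g^c_h$.
\end{enumerate}
\end{stmt}

\begin{proof}
The two factors of $\Bw$ define an end of $\ST$ and an end of $\ST'$. Let $o_h$ be the largest integer with $\Bw\in t^{o_h}M_h$. Then $o_{h+1}=o_h$ if the step $\g_h\to\g_{h+1}$ goes towards the end of its tree, and $o_{h+1}=o_h-1$ otherwise. We have $o_i=o_{i+1}=-1$.

Let $h\le i$ and $o_h=-1$. Write $t\Bw=e\otimes e'$, where $e,f$ is a basis of $P_h$ and $e',f'$ is a basis of $P'_h$. The lattice in (ii) is spanned by $t\iv e\otimes e'$, $e\otimes f'$, $f\otimes e'$ and $tf\otimes f'$. So it equals
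\[
t\iv(\Fo e+t\Fo f)\otimes(\Fo e'+t\Fo f').
\]
Its vertex is obtained by moving both coordinates of $\g_h$ one edge towards the ends. The projection of $\Bw$ lies in $\La_h$ if and only if $e'\in tP'_h+\BK\ve_2'$, that is, the move in $\ST'$ is towards $\infty$.

For $h=i$ this vertex is an $i$-corner whose line contains $\Bw$, so it is $c$. For any $h\le i$ with $o_h=-1$, all steps between $\g_h$ and $\g_i$ go towards the ends. So each coordinate of $c$ lies strictly beyond that of $\g_h$, on the ray to the end. Hence at $\g_h$ the directions to $c$ and to the ends coincide. In particular, the preceding step goes away from its end exactly when it goes away from $c$. All three assertions follow by descending induction on $h$.
\end{proof}

The lemma shows that $L_c\subset\Theta_i$ if and only if $h(c)\ge0$. We then call $c$ \emph{allowed}. It also shows that $\sigma_{i-1}(L_c)$ is zero if $h(c)=i-1$, and is the line of $\g^c_{i-1}$ otherwise. Consequently
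\begin{equation*}\tag{3.2.1}
\kappa_i:=\dim\ker\sigma_i=\begin{cases}
2&\text{if }\g_{i+2}=\g_i,\\
1&\text{if $\g_{i+2}$ is an $i$-corner},\\
0&\text{otherwise.}
\end{cases}
\end{equation*}
In the second case the image of $\sigma_i$ is the line of $\g_{i+2}$.

\para{3.3.}
Now let $z\in\SX$ correspond to $(\la,\g)$, with $n>0$. Filter $A=\ker t\cap I^\perp$ by $A_i=A\cap(V_i+I)$. For $y\in A_i$ choose $u\in V$ and $a\in E_0$ with
\begin{equation*}\tag{3.3.1}
t^iu=\phi(a)+y,
\end{equation*}
and choose $\xi$ satisfying (2.3.2). The resulting vectors $\Bw=a+\xi$ fill one coset of $M_i$, which we denote by $\theta_i(y)$. Replacing $u$ by $t^{i-h}u$ shows that $\theta_h(y)=\Bw+M_h$ for $h\le i$.

\begin{stmt}{Lemma 3.4}
The map $\theta_i$ is a linear surjection $A_i\to\Theta_i$ with kernel $R_i$. For any subspace $L\subset\Theta_i$,
\begin{equation*}\tag{3.4.1}
\dim\theta_i\iv(L)=d_i+\dim L,\qquad\theta_i\iv(L)\cap A_{i+1}=\theta_{i+1}\iv(\sigma_i\iv L).
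\end{equation*}
\end{stmt}

\begin{proof}
Assume (3.3.1) and (2.3.2), with $y\in V$ arbitrary. Then $ty=0$ says that $u$ is a witness for $t\Bw\in M_{i+1}$. Since $\xi(b)\equiv\beta(y,\phi(b))$, the condition $y\in I^\perp$ says that $\Bw\in M_0$. Hence $\theta_i$ maps $A_i$ into $\Theta_i$. Conversely, if $\Bw=a+\xi\in M_0$ and $u$ is a witness for $t\Bw\in M_{i+1}$, then $y=t^iu-\phi(a)$ is a preimage of the class of $\Bw$.

We have $\theta_i(y)=0$ exactly when we can take $\Bw=0$, that is, $y=t^iu$ with $u\in I^\perp$. Now (3.4.1) follows from (2.4.1) and from $\theta_i=\sigma_i\theta_{i+1}$ on $A_{i+1}$.
\end{proof}

Put $A_i^+=A_{i+1}$ for $i<N$, and $A_N^+=0$. Each non-zero $y\in A$ lies in $A_i-A_i^+$ for a unique $i\le N$. The next result gives the orbit of $z/y$. By (2.6.1) it is enough to describe its walk $\g'$ up to time $N$.

\begin{stmt}{Proposition 3.5}
Let $y\in A_i-A_i^+$, and let $j$ be the part of $\la$ which is lowered in \textup{(2.1.1)}.
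\begin{enumerate}
\item If $\theta_i(y)=0$, then $\g'=\g$ and $j=i+1$.
\item Suppose that $\theta_i(y)$ spans $L_c$. Then $\g'_h=\g_h^c$ for $h(c)<h\le i$, and $\g'_h=\g_h$ for all other $h\le N$. The part $j$ is the least $h$ with $h(c)<h\le i$ for which the second coordinate moves away from $\infty$ in passing from $\g_h$ to $\g_h^c$. If there is no such $h$, then $j=i+1$.
\end{enumerate}
\end{stmt}

\begin{proof}
The lattice $M'_h=M_h(z/y)$ is defined as in 2.3, with $u\in y^\perp$ and with (2.3.1) weakened to $t^hu-\phi(a)\in\Bk y$. Let $M_h^\circ\subset M_h\cap M'_h$ consist of the elements of $M_h$ having a witness in $y^\perp$. It has codimension at most one in $M_h$. Note that an inclusion between $h$-modular lattices is an equality.

If $i<h\le N$, then $y\notin V_h+I$. So $M'_h=M_h^\circ$, and hence $M'_h=M_h$.

Let $h\le i$. Represent $\theta_i(y)$ by $\Bw=a+\xi$, taken to be zero in case (i) and a pure tensor in case (ii). Let $u$ be as in 3.3. Since $\Delta(\Bw)=0$, we have
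\[
0=\beta(u,\phi(a))=-\beta(u,y).
\]
So $t^{i-h}u\in y^\perp$, and it follows that $M'_h=M_h^\circ+\Bk\Bw$. If $\Bw\in M_h$, this gives $M'_h=M_h$. If $\Bw\notin M_h$, then
\[
M^\circ_h\subset\{\Bw'\in M_h\mid\Delta(\Bw',\Bw)\in t^h\Fo\}\subsetneq M_h,
\]
so the first inclusion is an equality. Lemma 3.2 (i), (ii) now gives $\g'$.

Finally $y\notin V_{i+1}$, and for $h\le i$ we have $y\in V_h$ if and only if $a\in\La_h$. Lemma 3.2 (i), (iii) gives $j$.
\end{proof}

\para{3.6.}
Let $z\in\SX^F$. We count the $F$-stable lines $\Bk y$ with $y\in A_i-A_i^+$ by means of (3.4.1). The number with $\theta_i(y)=0$ is zero for $i=N$, and for $i<N$ it is
\begin{equation*}\tag{3.6.1}
(q^{d_i}-q^{d_{i+1}+\kappa_i})/(q-1).
\end{equation*}
For an $F$-stable allowed $i$-corner $c$, the number with $\theta_i(y)$ spanning $L_c$ is
\begin{equation*}\tag{3.6.2}
\begin{cases}
q^{d_i}-q^{d_{i+1}+\kappa_i}&\text{if $i<N$, and either $\kappa_i=0$ or $c=\g_{i+2}$},\\
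q^{d_i}&\text{otherwise.}
\end{cases}
\end{equation*}

Call a corner \emph{old} if it lies in $T\times T'$, and \emph{new} otherwise. If there are $b$ old $i$-corners, there are $q+1-b$ new ones which are $F$-stable. The rules above involve only distances and directions in $T$ and $T'$, enlarged by $c$. Hence we have the following.
\par\medskip\noindent
(3.6.3) \ The type of $z/y$, the dimensions in (3.4.1) for $L=0,L_c,\Theta_i$, and the condition that $c$ be allowed depend only on the following data: the type of $z$, the integer $i$, and whether $\theta_i(y)$ is zero, belongs to a specified old corner, or belongs to a new corner.
\par\medskip
Together with (1.1.1), this gives a recursion on types for $|(\SB_z^{(m)})^F|$.

\para{3.7.}
To compute characters we also need to compare two consecutive reductions. Let $y$ be as in Proposition 3.5. In this paragraph and the next lemma, a prime marks the objects attached to $z/y$. For $y'\in A'$, lifted to $y^\perp$, define $\psi(y')\in\Bk$ by $ty'=\psi(y')y$. Thus $\psi$ is a linear form on $A'$, and $\Bk y+\Bk y'$ is a cyclic module of length two exactly when $\psi(y')\ne0$.

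Let $h_0$ be the largest $h$ with $y\in R_h$. It equals $i$ in case (i) of Proposition 3.5, and $h(c)$ in case (ii).

\begin{stmt}{Lemma 3.8}
Let $L$ be a subspace of $\Theta'_h$. Then $\psi$ vanishes on $(\theta'_h)\iv(L)$ if and only if $h\ge h_0$ and every $h$-corner $c'$ of $\g'$ with $L_{c'}\subset L$ is adjacent to $\g_{h+1}$.
\end{stmt}

\begin{proof}
If $h<h_0$, write $y=t^{h+1}u$ with $u\in I^\perp$. Then $u\in y^\perp$, since $\beta$ is alternating. The class of $t^hu$ lies in $R'_h$, and $\psi$ takes the value 1 on it.

Let $h\ge h_0$ and $y'\in A'_h$. Choose $\Bw'=a+\xi$ and $u\in y^\perp$ for $y'$ as in 3.3. Then
\[
t^{h+1}u=\phi(ta)+\psi(y')y.
\]
So $\psi(y')y\in A_{h+1}$, and its image under $\theta_{h+1}$ is the class of $t\Bw'$. As $y\notin R_{h+1}$, we see that $\psi(y')=0$ if and only if $t\Bw'\in M_{h+1}$.

The description of $M'_h$ by witnesses shows that $tM'_h\subset M_{h+1}$. So the condition holds when $\theta'_h(y')=0$. When $\theta'_h(y')$ spans $L_{c'}$, it is equivalent to $tM(c')\subset M_{h+1}$. Now apply (2.5.1).
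\end{proof}

\section{Cohomology of the Springer fibres}

\para{4.1.}
Let $Y$ be an irreducible variety defined over $\BF_p$. A complex on $Y$, defined over $\BF_p$, will be called \emph{Tate} if each of its cohomology sheaves is lisse and is a successive extension of sheaves $\Ql(-j)$ with $j\in\mathbf Z$. This property is preserved by cones, direct summands and pull-backs.

\begin{stmt}{Proposition 4.2}
The restriction of $K_m$ to $X_\tau$ is Tate, for all $m$ and $\tau$.
\end{stmt}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By (1.1.1) and 2.8, the restriction of $K_0$ to $X_\tau$ is either zero or that of $K_n$. So assume $m\ge1$.

For $0\le i\le N$, let $L$ run over the list consisting of $0$, $\Theta_i$ and the lines of the old allowed $i$-corners. By Proposition 2.9 these subspaces vary algebraically over $X_\tau$. We claim that $\theta_i\iv(L)$ is a subbundle of $X_\tau\times V$. Indeed, take $k$ large, and consider the pairs $(a+\xi,u)$, with $a+\xi$ in the preimage of $L$ in $M_0/t^kM_0$, which satisfy (2.3.2) and $t^{i+1}u=\phi(ta)$. The map $(a+\xi,u)\mapsto t^iu-\phi(a)$ sends this space onto $\theta_i\iv(L)$. Its kernel is the bundle of witnesses from the proof of Proposition 2.9. All dimensions are constant by (3.6.3), and the claim follows. For the same reason $\theta_i\iv(L)\cap A_i^+$ is a subbundle.

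Let $Y_{i,L}$ be the complement in $\BP(\theta_i\iv(L))$ of $\BP(A_i^+)$ and of the $\BP(\theta_i\iv(L'))$ with $L'\subsetneq L$ in the list. The non-empty $Y_{i,L}$ are irreducible. They partition the projective bundle $f:\BP(A)\to X_\tau$, and they can be ordered so that the initial unions are closed. By (1.1.1), $K_m|_{X_\tau}=f_!K'$, where $K'$ is the direct image of $\Ql$ under $(z,U_\bullet)\mapsto(z,U_1)$. It suffices to show that $(f|_Y)_!(K'|_Y)$ is Tate for each non-empty $Y=Y_{i,L}$.

By (3.6.3), the point $z/y$ has a constant type $\tau'$ on $Y$. Let $\widetilde Y\to Y$ be the bundle of symplectic bases of $y^\perp/\Bk y$. There is a morphism $\widetilde Y\to X_{\tau'}$. By base change, $K'$ and the complex $K_{m-1}$ for $\SX_{n-1,3}$ have the same pull-back to $\widetilde Y$. This pull-back is Tate by induction. The bundle $\widetilde Y\to Y$ is Zariski locally trivial with connected fibres, so $K'|_Y$ is Tate.

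We are thus reduced to $(f|_Y)_!\Ql$. Now $Y$ is a projective bundle with finitely many projective subbundles removed, and all their intersections are again subbundles. So this complex is Tate, by the Mayer--Vietoris sequence and the projective bundle formula.
\end{proof}

\para{4.3.}
Let $z\in\SX^F$, let $\mu$ be a partition of $m$, and let $\nu\in\SN^0_{n-m}$. Denote by $g^z_{\mu\nu}$ the number of $F$-stable subspaces $U$ satisfying (1.4.1) such that $x|_U$ has Jordan type $\mu$ and the point induced on $U^\perp/U$ has type $\nu$. These are the analogues of Hall numbers in our setting.

\begin{stmt}{Proposition 4.4}
There are polynomials $g^\tau_{\mu\nu}\in\mathbf Q[\Bq]$, independent of $p$, such that $g^z_{\mu\nu}=g^\tau_{\mu\nu}(q)$ for all $q$ and all $z\in X_\tau^F$. They are computed from $\tau$ by Proposition 3.5, Lemma 3.8 and the triangular system \textup{(4.4.1)} below.
\end{stmt}

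\begin{proof}
Let $a^z_{\mu\nu}$ be the number of $F$-stable flags $U_1\subset\dots\subset U_m$, with $\dim U_s=s$ and $xU_s\subset U_{s-1}$, having the following properties. The space $U_m$ satisfies (1.4.1), the point induced on $U_m^\perp/U_m$ has type $\nu$, and the successive subquotients of lengths $\mu_1,\mu_2,\dots$ are cyclic. The last property means that $xU_{s+1}\not\subset U_{s-1}$ whenever $0<s<m$ and $s$ is not a partial sum of $\mu$. So we are counting sequences of $m$ reductions by lines, with $\psi\ne0$ at prescribed places, which end in the type $\nu$.

To such a sequence attach its \emph{history} $(i_s,c_s)_{1\le s\le m}$. Here $i_s$ is the integer $i$ of Proposition 3.5 for the $s$-th reduction, and $c_s$ is the corner, or $0$ in case (i). The history determines all the intermediate partitions and walks. Suppose the first $s-1$ lines are chosen. The number of choices for the $s$-th line, with given $(i_s,c_s)$, is (3.6.1) or (3.6.2) if no condition on $\psi$ is imposed. If $\psi\neq0$ is imposed, we subtract the corresponding number for $\ker\psi$. To obtain it, intersect each subspace in (3.4.1) with $\ker\psi$. This lowers its dimension by $0$ or $1$, as specified by Lemma 3.8. In either case the number is a polynomial in $q$ which depends only on the history, and not on the earlier lines.

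Enlarge $T\times T'$ successively by the corners $c_1,c_2,\dots$. The intermediate walks stay within the enlarged trees. Each corner $c_s$ either lies in the trees already constructed, or adds one edge at a specified vertex. The latter can be done in $q+1-b$ ways, where $b$ is the current valency of that vertex. So the histories fall into finitely many combinatorial patterns, and each pattern occurs a polynomial number of times. The factors found above and the final type depend only on the pattern. Therefore $a^z_{\mu\nu}=a^\tau_{\mu\nu}(q)$ for a polynomial $a^\tau_{\mu\nu}$ determined by $\tau,\mu,\nu$.

Let $b_{\mu\eta}(q)$ be the number of filtrations of a nilpotent $\BF_q[t]$-module of type $\eta$ with cyclic subquotients of lengths $\mu_1,\mu_2,\dots$. By Hall's theorem [M, II.4] it is a polynomial in $q$. It vanishes unless $\eta\ge\mu$ in the dominance order, and $b_{\mu\mu}(q)>0$. Grouping the flags according to $U_m$ gives
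\begin{equation*}\tag{4.4.1}
a^\tau_{\mu\nu}(q)=\sum_{\eta\ge\mu}b_{\mu\eta}(q)\,g^z_{\eta\nu}.
\end{equation*}
So $g^z_{\mu\nu}$ is the value at $q$ of a rational function depending only on $\tau,\mu,\nu$. Since $X_\tau^F\ne\emptyset$ for infinitely many $q$, this function takes integer values at infinitely many integers. Hence it is a polynomial.
\end{proof}

\para{4.5.}
For $w\in W\nat_m$ and $z\in\SX^F$, define the Green function by
\[
Q_w(z)=\sum_i(-1)^i\Tr\bigl(wF,H^i(\SB_z^{(m)})\bigr).
\]
For $w_1\in S_m$, let $Q^\mu_{w_1}(\Bq)$ be the classical Green polynomial, which gives the same trace for a nilpotent matrix of Jordan type $\mu$. For $w_2\in W_{n-m}$ and $\nu\in\SN^0_{n-m}$, let $Q^\nu_{w_2}(\Bq)$ give the same trace at level 2. It is a polynomial, by Proposition 4.2 applied to the summands of $K_0$. For odd $p$ it is determined in [K3] and [SS2]. For $p=2$ it is the ordinary Green function of $\mathfrak{sp}_{2n-2m}$. The following is our main result.

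\begin{stmt}{Theorem 4.6}
Let $\tau\in\SN_n$ and $0\le m\le n$. Let $z$ be any point of $X_\tau$, rational over $\BF_q$.
\begin{enumerate}
\item All eigenvalues of $F$ on $H^i(\SB^{(m)}_z)$ are integral powers of $q$. Up to isomorphism, the generalized eigenspace for $q^j$ is a $W\nat_m$-module $H^{i,j}_\tau$ independent of $z\in X_\tau$ and of the power $q$ of $p$.
\item For $w=(w_1,w_2)\in W\nat_m$ we have
\begin{equation*}\tag{4.6.1}
\sum_{i,j}(-1)^i\Tr(w,H^{i,j}_\tau)\,\Bq^j=\sum_{\mu,\nu}g^\tau_{\mu\nu}(\Bq)\,Q^\mu_{w_1}(\Bq)\,Q^\nu_{w_2}(\Bq).
\end{equation*}
Calling this polynomial $Q_w^\tau$, we have $Q_w(z)=Q^\tau_w(q)$.
\item $\SB_z^{(m)}$ is non-empty if and only if $Q^\tau_1\ne0$. In that case its dimension is $d=\deg Q^\tau_1$, and the trace of $w$ on $H^{2d}(\SB^{(m)}_z)$ is the coefficient of $\Bq^d$ in $Q_w^\tau$.
\item Each $\SL_\rho$ is Tate on every $X_\tau$, and $\SL_\rho\simeq\IC(\overline X_{\tau(\rho)},\Ql)[\dim X_{\tau(\rho)}]$ for a unique type $\tau(\rho)$.
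\end{enumerate}
\end{stmt}

\begin{proof}
By Proposition 1.5, $\SL_\rho[-2n^2-m]=\Hom_{W\nat_m}(\rho,K_m)$. This is a direct summand of $K_m$, defined over $\BF_p$. So it is Tate on $X_\tau$ by Proposition 4.2. The multiplicity of $\rho$ in the generalized $q^j$-eigenspace of $H^i(\SB_z^{(m)})$ is then the number of factors $\Ql(-j)$ in its $i$-th cohomology sheaf on $X_\tau$. This gives (i) and the first assertion of (iv).

The set where $\SL_\rho$ has a non-zero stalk is a union of pieces $X_\tau$. Exactly one of them is dense in the support. The local system defining $\SL_\rho$ is irreducible, and geometrically it is a successive extension of constant sheaves. So it is constant, which completes (iv).

Apply the Grothendieck trace formula, with $F$ twisted by $w$, to the fibre of $\SG_m\to\SX$ over $z$. By the construction of the action in 1.4, this gives
\[
Q_w(z)=\sum_{\mu,\nu}g^z_{\mu\nu}\,Q^\mu_{w_1}(q)\,Q^\nu_{w_2}(q).
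\]
By (i) and Proposition 4.4, the two sides of (4.6.1) agree at infinitely many $q$. This gives (ii).

Let $\SB_z^{(m)}$ be non-empty of dimension $d$. It is projective, so $H_\tau^{i,j}=0$ for $2j>i$ by [D, 3.3.4]. Moreover $H^{2d}(\SB_z^{(m)})$ is non-zero of weight $2d$. Hence the left side of (4.6.1) has no term of degree greater than $d$, and its coefficient of $\Bq^d$ is the character of $H^{2d}(\SB_z^{(m)})$. This gives (iii).
\end{proof}

Taking the multiplicity of $\rho$ in (4.6.1) gives the Frobenius trace of $\SL_\rho$ at every point. For $m=n$, that is, for the full fibre $\SB_z$, only the Green polynomials of $GL_n$ occur, and the formula is independent of $p$.

\par\medskip\noindent\textbf{Example 4.7.}
Let $n=m=3$ and $\la=(2,1)$. Take $0\ne v_1\in tV$ and $v_2\in\ker t-tV$. The walk crosses one edge of $\ST$, returns, and then follows the marked line. We have $(d_0,d_1,d_2)=(3,1,0)$ and $(\kappa_0,\kappa_1)=(2,1)$, so (3.6.1) always vanishes.

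The $q$ rational 1-corners other than $\g_3$ each account for $q$ lines, over which the fibre has $q+1$ points. The $q+1$ rational 2-corners each account for one line. The fibre has $(q+1)^2$ points for the corner which repeats the first edge, and $2q+1$ points for the others. So
\[
Q_1^\tau=\Bq^2(\Bq+1)+(\Bq+1)^2+\Bq(2\Bq+1)=\Bq^3+4\Bq^2+3\Bq+1.
\]
As a check, one rational Lagrangian containing $I$ has Jordan type $(1^3)$, and the other $q$ have type $(2,1)$. Thus $Q^\tau_w=Q_w^{(1^3)}+\Bq\,Q_w^{(2,1)}$, which gives the same polynomial at $w=1$.

\section{Springer fibres of level $r\ge4$}

This section shows that Theorem 4.6 (i) has no analogue at any higher level.

\begin{stmt}{Theorem 5.1}
For every $p$ and every $r\ge4$ there exist $n$, a point $z\in\SX_{n,r}$ and an odd integer $i$ such that Frobenius has an eigenvalue of odd weight on $H^i(\SB_z)$.
\end{stmt}

By adding zero vectors we may assume that $r=4$. We shall find an open subset of a fixed point set $\SB_z^{\Gm}$ which dominates an elliptic curve.

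\para{5.2.}
Consider graded $\Bk[t]$-modules, with $\deg t=1$. Let $[a,b]$ be the cyclic module with basis in degrees $a,a+1,\dots,b$. The space of graded homomorphisms $[a,b]\to[a',b']$ is one-dimensional if $a'\le a\le b'\le b$, and is zero otherwise. Call a module \emph{nested} if it has the form
\[
J=\bigoplus_jJ_j,\qquad J_j=[-\alpha_j,\beta_j],\qquad0\le\alpha_1<\alpha_2<\cdots,\quad0\le\beta_1<\beta_2<\cdots.
\]
All powers of $t$ have maximal rank between the homogeneous components of $J$. These ranks determine a graded module. So, among the modules with the graded dimension of $J$, the nested ones form a single open isomorphism class.

There are no non-zero maps between distinct summands of $J$. Hence three vectors $v_1,v_2,v_3$ of degree $0$ determine a sequence $b_1,b_2,\dots$ in $\Bk^3$, where $b_j$ consists of their coordinates in $J_j$ and is defined up to a non-zero scalar. We use three operations, each of which produces a nested module with three vectors.

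\par\medskip\noindent
(D) \ Divide by a submodule isomorphic to $J_j$. The only such submodule is $J_j$ itself. The effect is to delete $b_j$.

\par\medskip\noindent
(J) \ Divide by a submodule isomorphic to $[-\alpha_j,\beta_{j+1}]$, requiring the quotient to be nested. The embedding has just two components $g_1,g_2\in\Bk$, in $J_j$ and $J_{j+1}$, and $g_2\ne0$. If $g_1=0$, the quotient has a summand in negative degrees and is not nested. If $g_1\ne0$, then $J_j\oplus J_{j+1}$ is replaced by $[-\alpha_{j+1},\beta_j]$. So the effect is to replace $b_j,b_{j+1}$ by $g_2b_j-g_1b_{j+1}$, with arbitrary $g_1,g_2\in\Bk^*$.

\par\medskip\noindent
(C) \ Pass to a nested submodule which contains the three vectors and has quotient $[-\alpha_{j+1},\beta_{j-1}]$. The quotient map has just three components $g_1,g_2,g_3$, on $J_{j-1},J_j,J_{j+1}$, and $g_3\ne0$. If all three are non-zero, its kernel on these summands is
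\[
[-\alpha_{j-1},\beta_j]\oplus[-\alpha_j,\beta_{j+1}],
\]
the two terms being embedded as in (J). If $g_1$ or $g_2$ vanishes, the kernel has $J_{j-1}$ or $J_j$ as a summand, so it is not the nested module of its graded dimension. Thus (C) is possible exactly when
\[
g_1b_{j-1}+g_2b_j+g_3b_{j+1}=0\quad\text{for some }g_1,g_2,g_3\in\Bk^*,
\]
and its effect is to delete $b_j$.

\para{5.3.}
Fix $J$ with its three vectors, and put $n=\dim J$. A \emph{program} is a list of operations, with their positions, which ends with the zero module. An execution of the program gives a chain of graded submodules of $J$ with cyclic subquotients. It is built from below by (D) and (J), and from above by (C). This chain refines uniquely to a complete flag $G_\bullet$ of graded submodules. The term $G_k$ at which the two parts meet contains $v_1,v_2,v_3$.

The program determines $k$ and the graded dimension of each $G_i$. Let $Y$ be the projective variety of all flags of graded submodules with these graded dimensions and with $v_1,v_2,v_3\in G_k$. The executions form an open subset $O\subset Y$, since they are defined by requiring certain subquotients to be nested.

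Put $V=J\oplus J^*$, with its standard symplectic form, and $x=t\oplus t^*$. Then $z=(x,v_1,v_2,v_3)\in\SX_{n,4}$. Let $\Gm$ act on $J$ through the grading, shifted so that all weights are positive, and dually on $J^*$. This action rescales $x$ and each $v_j$, so it preserves $\SB_z$. Each term of a fixed flag is the sum of its intersections with $J$ and $J^*$. Hence the formulas
\[
U_i=G_i\quad(i\le k),\qquad U_{k+i}=G_k\oplus(J/G_{n-i})^*\quad(i\le n-k)
\]
identify $Y$ with the set of fixed flags having a prescribed sequence of weights. This set is open and closed in $\SB_z^{\Gm}$. Therefore $O$ is open in $\SB_z^{\Gm}$.

\begin{stmt}{Lemma 5.4}
One can choose $J$, the three vectors and the program so that $O$ admits a morphism with infinite image to a smooth plane cubic.
\end{stmt}

\begin{proof}
Choose $\epsilon\in\BF_p$ with $\epsilon^3\ne-27$. For $X=(a,b,c)\in\Bk^3$ put
\[
f(X)=(-c,\ a+\epsilon c,\ 0),\qquad f'(X)=(0,\ -a,\ b).
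\]
These are linear maps of rank two, and
\[
\det(X,f(X),f'(X))=a^2b+b^2c+c^2a+\epsilon abc.
\]
Let $C$ be the curve defined by this cubic. Its points with $abc=0$ are the three coordinate points, which are smooth. At any other singular point we would have $a^2b=b^2c=c^2a$ and $\epsilon abc=-3a^2b$, whence $\epsilon^3=-27$. So $C$ is smooth.

By [E], every singular square matrix over a field is a product of idempotent matrices. Write $f=\pi_s\cdots\pi_1$ in this way, with $s$ minimal. Each $\pi_j$ has rank two. Let $k_j$ span its kernel, and let $y_j,z_j$ be a basis of its image. Do the same for $f'$, using primes. Choose $J$ and the three vectors so that the sequence $(b_j)$ is
\[
y_s,z_s,k_s,\ \dots,\ y_1,z_1,k_1,\quad e_1,e_2,e_3,\quad k'_1,y'_1,z'_1,\ \dots,\ k'_{s'},y'_{s'},z'_{s'},
\]
where $e_1,e_2,e_3$ is the standard basis of $\Bk^3$. The program is as follows.
\begin{enumerate}
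\item Apply (J) twice to replace $e_1,e_2,e_3$ by a vector $X=X_0=X'_0$.
\item Apply (J) to replace each pair $y_j,z_j$ by a vector $X_j$, and each pair $y'_j,z'_j$ by a vector $X'_j$.
\item Apply (C) at each $k_j$ and each $k'_j$.
\item Apply (D) until only $X_s,X,X'_{s'}$ remain. Apply (C) at $X$, and then (D) twice.
\end{enumerate}

The point $[X]\in\BP^2$ is the annihilator of the plane divided out in degree 0 in step (i). So it defines a morphism $O\to\BP^2$. Step (iii) gives a linear relation between $X_j,k_j,X_{j-1}$ with non-zero coefficients. Applying $\pi_j$ shows that $X_j\in\Bk^*\pi_j(X_{j-1})$. Hence $X_s\in\Bk^*f(X)$, and likewise $X'_{s'}\in\Bk^*f'(X)$. Step (iv) then forces $[X]\in C$.

Conversely, let $[X]\in C$ with $abc\neq0$, and put $X_j=\pi_j\cdots\pi_1X$. The coordinates of $X_j$ in the basis $y_j,z_j$ are non-zero linear forms in $X$, since $\pi_j\cdots\pi_1$ has rank two. Also $X_{j-1}-X_j=\ell_j(X)k_j$ for a linear form $\ell_j$, and $\ell_j\neq0$ by the minimality of $s$. The same holds for $f'$. So steps (i)--(iii) can be carried out for all but finitely many points of $C$. The vectors $f(X),X,f'(X)$ are dependent, and they are pairwise independent because $abc\ne0$. So step (iv) can be carried out as well.
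\end{proof}

\para{5.5.}
We now prove Theorem 5.1, with $z$ as in 5.3 and Lemma 5.4. Put $Z=\SB_z^{\Gm}$. Choose a smooth irreducible open subset $O'\subset O$ which dominates $C$, and let $e=\dim O'$. Take $q$ such that all these data are defined over $\BF_q$.

The map $H^1(C)\to H^1(O')$ is injective, as one sees by restricting to a curve dominating $C$. By Poincar\'e duality, $H_c^{2e-1}(O')$ has an eigenvalue of weight $2e-1$. In the exact sequence
\[
H^{2e-2}(Z-O')\to H^{2e-1}_c(O')\to H^{2e-1}(Z),
\]
the first term has weights at most $2e-2$, by [D, 3.3.4]. So this eigenvalue occurs on $H^{2e-1}(Z)$.

By the localization theorem, the restriction map
\[
H^i_{\Gm}(\SB_z)\to H^i_{\Gm}(Z)=\bigoplus_{j\ge0}H^{i-2j}(Z)(-j)
\]
is an isomorphism for large $i$. By the Leray spectral sequence, its source is filtered by subquotients of the groups $H^{i-2j}(\SB_z)(-j)$. Taking $i$ large and odd, we find an eigenvalue of odd weight on an odd cohomology group of $\SB_z$. \qed

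\end{document}
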